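# A short proof of Luo's theorem on volume and angle structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo defined a volume function on the angle structures of a closed triangulated 3-manifold. He showed that it extends continuously to the boundary, and that an interior local maximum yields a constant curvature metric or a normal surface of positive Euler characteristic. We give a short, self-contained proof, including the existence of the volume function. It uses no classification of generalized tetrahedra and no fact about the volumes of spherical or hyperbolic tetrahedra.

## 1. The theorem

### Definitions

The definitions are those of [1]. Throughout, $\{i,j,k,m\}=\{1,2,3,4\}$ are the vertices of a tetrahedron.

Let $\mathcal A\subset(0,\pi)^6$ be the open convex polytope of all $x=(x_{ij})$ such that, for each $i$, the numbers $x_{ij},x_{ik},x_{im}$ are the angles of a spherical triangle $L_i$. The *face angle* $y^i_{jk}\in(0,\pi)$ is the length of the side of $L_i$ between its angles $x_{ij}$ and $x_{ik}$. Put

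$$\Phi(\gamma;\alpha,\beta)=\frac{\cos\gamma+\cos\alpha\cos\beta}{\sin\alpha\sin\beta},\qquad
f(\ell)=\begin{cases}\cosh \ell,&\ell\le0,\\ \cos \ell,&0\le \ell\le\pi,\\ -\cosh(\ell-\pi),&\ell\ge\pi.\end{cases}$$

Then $f$ is a decreasing homeomorphism of $\mathbb R$ with $f'=-\sqrt{|1-f^2|}$. The first equation below is the spherical cosine law. The second defines the *length* $\ell_{ij}\in\mathbb R$ of the edge $ij$ in the face $ijk$:

$$\cos y^k_{ij}=\Phi(x_{km};x_{ki},x_{kj}),\qquad f(\ell_{ij})=\Phi(y^k_{ij};y^i_{jk},y^j_{ik}).\tag{1}$$

The *volume* $V:\mathcal A\to\mathbb R$ is the primitive of $\omega=\frac12\sum_{i<j}\ell_{ij}\,dx_{ij}$ that vanishes at the regular Euclidean tetrahedron. We prove below that $\ell_{ij}$ is independent of the face and that this primitive exists.

Let $M$ be a closed connected 3-manifold. A triangulation $T$ presents $M$ as finitely many tetrahedra with their faces glued in pairs; it need not be simplicial. A *wedge* is an edge of one of the tetrahedra before gluing. An *angle structure* assigns a point of $\mathcal A$ to each tetrahedron, so that the angles of the wedges at each edge of $T$ sum to $2\pi$. Its volume $\mathrm{Vol}$ is the sum of the volumes of the tetrahedra. The set of angle structures is denoted $AS(M,T)$.

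**Theorem** (Luo [1, Theorem 1.1]). *Suppose $AS(M,T)\neq\emptyset$. Then $\mathrm{Vol}$ extends continuously to the compact closure of $AS(M,T)$. If $\mathrm{Vol}$ has a local maximum in $AS(M,T)$, then*

*(a) $M$ has a Riemannian metric of constant sectional curvature, or*

*(b) $T$ contains a normal surface of positive Euler characteristic that meets each tetrahedron in at most one normal disk.*

*If $T$ has only one vertex, the surface in (b) is non-separating.*

### Previous proofs

Luo [1] constructs $V$ using a complex-analytic calculus of the cosine law. He then classifies the points of $\mathcal A$, reducing each to a classical tetrahedron by operations called flips. The continuous extension comes from a flip formula for $V$ and Milnor's continuity conjecture for classical simplices, which he proved in [2]. The arXiv version of [1] is an announcement and states several steps without proof.

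Rivin [5] gave a simpler proof of Milnor's conjecture, using the logarithmic growth of edge lengths and the Sobolev embedding theorem. Luo and Schlenker [4] interpreted the critical points in extended hyperbolic space. They take the construction of $V$ from [1], and use five types of triangles and seven types of tetrahedra. The simplest previous proof that I know is [1] combined with [5].

### What is new

The theorem is Luo's, and so is the plan of matching lengths at a critical point and applying Gauss–Bonnet to the surface dual to the edges of length at least $\pi$. What is new is that the supporting theory can be removed.

- **Construction of $V$.** Gaussian elimination and one logarithmic derivative, valid for real angles of all types at once, replace the complex calculus.
- **Continuity.** Dominated convergence along a segment of matrices replaces the flip formula, Milnor's conjecture and Sobolev embedding.
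- **The normal surface.** The angle inequality for quadrilaterals comes from two spherical triangles covering a lune. Flips and the classification are not needed.
- **The flat case.** The sign of a determinant replaces the comparison with classical volume and the assertion in [1, §7.6] that $\mathrm{Vol}$ is nowhere locally constant. Even the classical Schläfli formula is not used.

Some ingredients have precedents. For classical tetrahedra, the identities (2) are standard, and the derivatives (4) appear in [3], which credits Wigner and Taylor–Woodward for opposite edges. Reading the cosine law as elimination is the classical recursion for partial correlations; see also [6]. The idea of using logarithmic growth is Rivin's, and integrating along a segment of matrices goes back to Plackett [7]. The linear inequalities at the start of the proof of Lemma 3 appear in [4, §3]. All of these ingredients are proved here.

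## 2. Lengths are cofactors

Let $G=G(x)$ be the symmetric $4\times4$ matrix with

$$G_{ii}=1,\qquad G_{km}=-\cos x_{ij}.$$

Write $D=\det G$, let $c_{ij}$ be the cofactors of $G$, and put $s_{ij}=\sin x_{ij}$.

Three numbers in $(0,\pi)$ are the angles of a spherical triangle exactly when their negative cosines are the pairwise inner products of three independent unit vectors, namely the inward normals. So a point $x\in(0,\pi)^6$ lies in $\mathcal A$ exactly when all principal $3\times3$ submatrices of $G$ are positive definite. In particular, $c_{ii}>0$ on $\mathcal A$.

**Lemma 1.** *On $\mathcal A$ we have*

$$f(\ell_{ij})=\frac{c_{ij}}{\sqrt{c_{ii}c_{jj}}},\qquad 1-f(\ell_{ij})^2=\frac{D\,s_{ij}^2}{c_{ii}c_{jj}}.\tag{2}$$

*In particular, $\ell_{ij}$ is continuous and is the same in both faces containing $ij$.*

*Proof.* For a symmetric matrix $B$ with positive diagonal, *eliminating* an index $r$ means passing to the matrix $(B_{ab}-B_{ar}B_{rb}/B_{rr})_{a,b\ne r}$. *Normalizing* means passing to $(B_{ab}/\sqrt{B_{aa}B_{bb}})$. If $B$ has unit diagonal and off-diagonal entries $-\cos\theta_{ab}$, then eliminating $r$ and normalizing gives the off-diagonal entries $-\Phi(\theta_{ab};\theta_{ar},\theta_{br})$.

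Do this to $G$, first with $r=m$ and then with $r=k$. By (1), the $ij$ entry becomes first $-\cos y^k_{ij}$ and then $-f(\ell_{ij})$. The intermediate normalization only rescales rows and columns, so it can be omitted. Thus $-f(\ell_{ij})$ is the normalized off-diagonal entry of the $2\times2$ matrix $\Sigma$ obtained from $G$ by eliminating $m$ and $k$.

Elimination consists of row operations, and the two pivots have product $1-G_{km}^2=s_{ij}^2$. So each minor of $G$ containing the rows and columns $k,m$ is $s_{ij}^2$ times the corresponding minor of $\Sigma$. Hence

$$\Sigma=\frac1{s_{ij}^2}\begin{pmatrix}c_{jj}&-c_{ij}\\-c_{ij}&c_{ii}\end{pmatrix},\qquad \det\Sigma=\frac D{s_{ij}^2}.$$

Both identities follow. ∎

Differentiating the determinant and using (2), we also get

$$\frac{\partial D}{\partial x_{ij}}=2s_{ij}c_{km}=2s_{ij}\sqrt{c_{kk}c_{mm}}\;f(\ell_{km}).\tag{3}$$

## 3. The volume and its extension

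**Lemma 2.** *The form $\omega$ has a $C^1$ primitive $V$ on $\mathcal A$, and $V$ extends continuously to $\overline{\mathcal A}$.*

*Proof. Existence.* First work where $D\ne0$. There $f(\ell_{ij})\neq\pm1$, so the lengths are smooth. Fix $b\in\{1,4\}$, and let a dot denote the derivative with respect to the entry $G_{2b}=G_{b2}$. Neither $s_{12}$ nor $c_{22}$ depends on this entry. Since $c_{11}/D=(G^{-1})_{11}$ and $d(G^{-1})=-G^{-1}(dG)G^{-1}$, the derivative of $c_{11}/D$ is $-2c_{12}c_{1b}/D^2$.

Put $u=f(\ell_{12})$. The logarithmic derivative of the second identity in (2) is therefore

$$\frac{2u\sqrt{|1-u^2|}}{1-u^2}\,\dot\ell_{12}=\frac{2c_{12}c_{1b}}{D\,c_{11}}.$$

Substituting (2) and cancelling $c_{12}$ gives

$$\dot\ell_{12}=\frac{s_{12}\,c_{1b}}{c_{11}\sqrt{|D|}}.$$

This holds also where $c_{12}=0$, by continuity, because $c_{12}$ is a nonzero polynomial in the off-diagonal entries. Since $G_{21}=-\cos x_{34}$ and $G_{24}=-\cos x_{13}$, we obtain

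$$\frac{\partial\ell_{12}}{\partial x_{34}}=\frac{s_{12}s_{34}}{\sqrt{|D|}},\qquad
\frac{\partial\ell_{12}}{\partial x_{13}}=\frac{s_{12}s_{13}\,c_{14}}{c_{11}\sqrt{|D|}}.\tag{4}$$

These formulas hold for every labelling of the vertices, and each is symmetric in the two edges involved. So $d\omega=0$ where $D\neq0$.

Where $D=0$ we have $f(\ell_{km})=\pm1$, so by (3) this locus is a smooth hypersurface. Take a coordinate ball in which it is a hyperplane. The integral of $\omega$ around any triangle in this ball is zero. Indeed, cut the triangle along the hyperplane, translate each piece slightly off the hyperplane, and apply Stokes' theorem. Then let the translations tend to zero, using the continuity of $\omega$. Thus $\omega$ has a primitive near every point, and hence on the convex set $\mathcal A$.

*Extension.* For $x\in\overline{\mathcal A}$ and $0\le t<1$, put $x_{ij}(t)=\arccos(t\cos x_{ij})$. Then

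$$G(x(t))=(1-t)I+t\,G(x).$$

The principal $3\times3$ submatrices of $G(x)$ are positive semidefinite, so those of $G(x(t))$ have all eigenvalues at least $1-t$. Hence $x(t)\in\mathcal A$, and at this point $c_{ii}\ge(1-t)^3$. Also $|c_{ij}|\le6$, since all entries lie in $[-1,1]$. By (2) and the definition of $x(t)$,

$$|\ell_{ij}(x(t))|\le\pi+\log\frac{12}{(1-t)^3},\qquad |x_{ij}'(t)|\le\frac1{\sqrt{1-t}}.\tag{5}$$

For $x\in\mathcal A$ we have

$$V(x)=V(\tfrac\pi2,\dots,\tfrac\pi2)+\frac12\int_0^1\sum_{i<j}\ell_{ij}(x(t))\,x_{ij}'(t)\,dt.$$

For each $t<1$ the integrand is a continuous function of $x\in\overline{\mathcal A}$. By (5), it has an integrable bound independent of $x$. By dominated convergence, the right-hand side is continuous on $\overline{\mathcal A}$. ∎

## 4. Long edges

Call an edge *long* if $\ell_{ij}\ge\pi$, and *short* otherwise.

**Lemma 3.** *If $x\in\mathcal A$ has a long edge, then its long edges are exactly the edges met by one normal disk. If this disk has $q$ sides, the angles $x_{ij}$ at the long edges sum to more than $(q-2)\pi$.*

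*Proof.* Consider a face with face angles $\alpha,\beta,\gamma$. By (1), the edge opposite $\gamma$ is long exactly when $\cos\gamma+\cos(\alpha-\beta)\le0$, that is, when

$$\gamma+|\alpha-\beta|\ge\pi.$$

Suppose this holds, say with $\gamma+\alpha-\beta\ge\pi$. Then the edge opposite $\alpha$ is long too. The third edge is short, since adding $\beta+|\alpha-\gamma|\ge\pi$ to the last inequality would give $\max(\alpha,\gamma)\ge\pi$. Moreover $\alpha+\gamma>\pi$. We have shown:

> (∗) Each face has zero or two long edges. If it has two, the face angles at the ends of its short edge sum to more than $\pi$.

Colour a vertex black if it is joined to vertex 1 by a long edge, and white otherwise. By (∗), an edge is long exactly when its ends have different colours. So the long edges are those met by the normal disk that separates the colours.

If this disk is a triangle, the three angles are those of a spherical triangle $L_i$, so their sum exceeds $\pi$.

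If it is a quadrilateral, label the vertices so that the short edges are 12 and 34. Extend the two sides of $L_1$ at its angle $x_{12}$ to form a lune, of area $2x_{12}$. The part of the lune outside $L_1$ is a triangle with angle $x_{12}$ between sides of lengths $\pi-y^1_{23}$ and $\pi-y^1_{24}$. The triangle $L_2$ has the same angle between sides of lengths $y^2_{13}$ and $y^2_{14}$. By (∗),

$$\pi-y^1_{23}<y^2_{13},\qquad \pi-y^1_{24}<y^2_{14}.$$

So the part of the lune outside $L_1$ fits inside $L_2$ and has smaller area. The area of a spherical triangle is its angle sum minus $\pi$, and therefore

$$(x_{12}+x_{13}+x_{14}-\pi)+(x_{12}+x_{23}+x_{24}-\pi)>2x_{12}.$$

This says that $x_{13}+x_{14}+x_{23}+x_{24}>2\pi$. ∎

## 5. Proof of the theorem

Let $T$ have $n$ tetrahedra. The closure of $AS(M,T)$ lies in $\overline{\mathcal A}^{\,n}$, so Lemma 2 gives the continuous extension.

Let $p$ be a local maximum. Given distinct wedges $w,w'$ at the same edge of $T$, add $t$ to the angle of $w$ and subtract $t$ from that of $w'$. For small $|t|$ this gives an angle structure $p_t$, and

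$$\frac d{dt}\mathrm{Vol}(p_t)=\tfrac12\bigl(\ell_w(p_t)-\ell_{w'}(p_t)\bigr).\tag{6}$$

This vanishes at $t=0$. So at $p$ each edge of $T$ has a well-defined length.

### Case 1: some edge is long

Take the disks given by Lemma 3, with their corners at the midpoints of the long edges. They match across faces, so they form a nonempty normal surface with at most one disk in each tetrahedron. Let $S$ be any component. Label each corner of each disk with the angle of its wedge. The labels at each vertex of $S$ sum to $2\pi$, and each edge of $S$ occurs twice as a side of a disk. Counting vertices, edges and disks gives

$$2\pi\chi(S)=\sum_{\text{disks }P\subset S}\bigl(\text{angle sum of }P-(q_P-2)\pi\bigr),$$

where $q_P$ is the number of sides of $P$. Every term is positive by Lemma 3, so (b) holds.

If $T$ has one vertex, an edge that meets $S$ is a loop crossing $S$ transversely exactly once. Hence $S$ is non-separating.

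### Case 2: every edge is short

For a short edge $f(\ell_{ij})>-1$, so $1-f(\ell_{ij})^2$ has the sign of $\ell_{ij}$. By (2),

$$\operatorname{sign}\ell_{ij}=\operatorname{sign}D\qquad\text{for every short edge.}\tag{7}$$

Since lengths match and $M$ is connected, $D$ has the same sign in all tetrahedra.

**Suppose $D\neq0$.** For each tetrahedron, give $\mathbb R^4$ the bilinear form with $\langle e_i,e_j\rangle=G_{ij}$. Let $v_1,\dots,v_4$ be the dual basis, so that $\langle v_i,v_j\rangle=c_{ij}/D$. The cone spanned by the $v_i$ has inward unit normals $e_i$, and hence dihedral angles $x_{ij}$. Recall that $G$ has a positive definite principal $3\times 3$ submatrix.

- If $D>0$, the form is positive definite, and the cone cuts out a tetrahedron in $\mathbb S^3$.
- If $D<0$, the form has signature $(3,1)$. By (7) and (2), all $c_{ij}$ are positive, so $\langle v_i,v_j\rangle<0$ for all $i,j$, including $i=j$. The $v_i$ are thus timelike and lie in the same half of the timelike cone. They span a compact tetrahedron in $\mathbb H^3$.

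In both cases the edge lengths are $|\ell_{ij}|$, by (2). So the faces can be glued by isometries. The angles around each edge sum to $2\pi$, so the resulting metric on $M$ is smooth, with constant curvature, away from the vertices. The link of a vertex is then a 2-sphere with a smooth metric of curvature 1, hence the round sphere. The metric is therefore smooth at the vertices too, and (a) holds.

**Suppose $D=0$ and $n\ge2$.** Choose $w,w'$ at a common edge but in different tetrahedra. All lengths vanish at $p$, so (3) gives $\partial D/\partial x_{ij}>0$. For small $t>0$, the determinant at $p_t$ is thus positive in the tetrahedron of $w$ and negative in that of $w'$. The edges are still short, so (7) gives $\ell_w(p_t)>0>\ell_{w'}(p_t)$. By (6) the volume strictly increases, which contradicts local maximality.

**Suppose $D=0$ and $n=1$.** Since $\chi(M)=0$, the triangulation has one more edge than it has vertices, hence at least two edges. Each edge has at least three wedges, because all angles are less than $\pi$. There are six wedges in all, so each edge has exactly three. The regular spherical tetrahedron with dihedral angles $2\pi/3$ therefore glues up as above, and (a) holds. ∎
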